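# A short proof of the Foias–Saut expansion in Gevrey spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoang and Martinez proved that every Leray–Hopf solution of the three-dimensional periodic Navier–Stokes equations with potential force has the Foias–Saut expansion $u(t)\sim\sum q_n(t)e^{-nt}$ in every Gevrey space. We give a short proof that starts from the definition of a weak solution. One weighted energy inequality shows that the $k$-th Fourier coefficient is at most $e^{-|k|(t-T)/2}$. At any prescribed order of decay, only finitely many modes then remain, and these are expanded by integrating scalar linear ODEs. The proof needs no regular solutions, Galerkin approximation, weak–strong uniqueness or Sobolev inequalities.

## 1. Introduction

### 1.1. The theorem

As in [7], we normalize the viscosity to $1$ and the period to $2\pi$, and consider mean-zero solutions of
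$$
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \operatorname{div}u=0\qquad\text{on }\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3 .
$$
A potential force is absorbed into the pressure.

Let $\mathcal V$ be the space of real, divergence-free, mean-zero trigonometric polynomial vector fields, and let $H$ be its closure in $L^2$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ inner product and norm, with the measure normalized to total mass $1$. Put $A=-\Delta$.

An element $v=\sum_k v_ke^{ik\cdot x}$ of $H$ satisfies $v_0=0$, $v_{-k}=\overline{v_k}$ and $k\cdot v_k=0$. Sums over wave vectors run over $\mathbb Z^3\setminus\{0\}$, and the dot product on $\mathbb C^3$ is bilinear. The Gevrey norms are
$$
|v|_{\alpha,\sigma}=\|A^\alpha e^{\sigma A^{1/2}}v\|=\Big(\sum_k|k|^{4\alpha}e^{2\sigma|k|}|v_k|^2\Big)^{1/2},\qquad \alpha,\sigma\ge0 .
$$

For $\phi\in\mathcal V$, set $b_\phi(v,w)=\langle w,(v\cdot\nabla)\phi\rangle$. Since $\nabla\phi$ is bounded, $b_\phi$ is a bounded bilinear form on $H\times H$.

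A *Leray–Hopf solution* is a weakly continuous map $u:[0,\infty)\to H$, locally square integrable with values in $H^1$, that has the following two properties (see [8, Definition 2.1]). First, for every $\phi\in\mathcal V$,
$$
\frac d{dt}\langle u,\phi\rangle+\langle u,A\phi\rangle=b_\phi(u,u) \tag{1}
$$
in the sense of distributions. Second, for $s=0$ and for almost every $s>0$,
$$
\|u(t)\|^2+2\int_s^t\|\nabla u\|^2\le\|u(s)\|^2\qquad\text{for all }t\ge s. \tag{2}
$$
By (2), $u$ is bounded in $H$. Hence each $\langle u,\phi\rangle$ is Lipschitz in time, and (1) holds almost everywhere.

**Theorem** (Hoang–Martinez [7, Theorem 1.1]). *Let $u$ be a Leray–Hopf solution. There are unique polynomials $q_1(t),q_2(t),\dots$ with coefficients in $\mathcal V$ such that, for all $N\ge1$, $\alpha,\sigma\ge0$ and $\varepsilon\in(0,1)$,*
$$
\Big|u(t)-\sum_{n=1}^Nq_n(t)e^{-nt}\Big|_{\alpha,\sigma}=O\big(e^{-(N+\varepsilon)t}\big). \tag{3}
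$$

Throughout, $O(\cdot)$ refers to $t\to\infty$. The constant, and the time from which the bound holds, may depend on $u$ and on all fixed parameters.

### 1.2. Previous proofs

Foias and Saut [5] proved the expansion for regular solutions in all Sobolev norms. Hoang and Martinez [7] simplified their argument in the periodic case and obtained the theorem above.

In [8] they extended the result to decaying non-potential forces. That paper isolates the linear step of the induction as a lemma, and it dispenses with the preliminary proof of the sharp decay rate $e^{-t}$. Hoang and Titi [9] applied the Gevrey-norm method to rotating fluids. The recent work of Liu, Lu and Shi [10, §3.2] relies on the expansion of [5] and the linear lemma of [8].

The simplest proof of the theorem known to me is therefore that of [7], as streamlined in [8].

### 1.3. What is new

The contribution of this paper is a simpler proof of the full theorem. It rests on two observations.

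1. **The expansion is a finite-dimensional problem at each order.** The radius of analyticity grows linearly in time. So the modes with $|k|\ge2\mu$ contribute only $O(e^{-\mu t})$, in every Gevrey norm. They can be discarded and need not be expanded. On the remaining modes all norms are equivalent, and the nonlinearity loses no derivative.

2. **This linear growth can be proved on the weak solution itself.** We cap the Gevrey weight at a constant. The weighted energy is then a multiple of the ordinary energy plus a finite sum, so (1) and (2) apply to it directly.

The table shows what these observations remove.

| | Proof in [7, 8] | Proof here |
|---|---|---|
| Eventual regularity | Galerkin construction of a small regular solution, identified with $u$ by weak–strong uniqueness | One inequality for $u$ itself |
| Nonlinear term | Gevrey estimates for all $\alpha,\sigma$, from the Sobolev, interpolation and Agmon inequalities | Cauchy–Schwarz and $\sum\lvert j\rvert^{-4}<\infty$ |
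| Induction hypothesis | Remainder bound and differential equations for the $q_n$ | Remainder bound only |
| Induction step | Remainder equation solved below, at and above resonance, then summed over infinitely many eigenspaces | Finitely many scalar integrations |
| Dependence on $\sigma$ | One construction for each $\sigma$, matched afterwards | A single construction |

Several ingredients are borrowed.

- Time-dependent exponential weights are due to Foias and Temam [6]. Linear growth of the radius for small periodic solutions is known; see [7, Lemma 2.2] and [2].
- Truncating an exponential weight is a standard device in Agmon's decay estimates [1].
- Subtracting the energy equation of the low modes from (2) is familiar from the work of Foias, Manley, Rosa and Temam [4].
- The quantities $S_{kl}$ below are the usual mode-to-mode energy transfers [3].
- Improving an approximation by inserting it into the quadratic term is the idea behind [5].

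No result from these works is used in the proof.

## 2. The high modes are negligible

**Lemma 1.** *For every Leray–Hopf solution there is $T\ge0$ such that*
$$
|u_k(t)|\le e^{-|k|(t-T)/2}\qquad\text{for all }k\text{ and all }t\ge T .
$$

*Proof.* In Fourier variables, (1) reads
$$
u_k'=-|k|^2u_k-i\,\Pi_k\sum_l(u_{k-l}\cdot k)\,u_l,
$$
where $\Pi_k$ is the orthogonal projection onto $k^\perp$. Therefore, almost everywhere,
$$
\frac d{dt}|u_k|^2=-2|k|^2|u_k|^2+2\sum_lS_{kl},\qquad S_{kl}=\operatorname{Im}\big[(u_{k-l}\cdot k)(u_l\cdot\overline{u_k})\big]. \tag{4}
$$
Since $u_{k-l}\cdot k=u_{k-l}\cdot l$ and $u_{l-k}=\overline{u_{k-l}}$, we have
$$
S_{lk}=-S_{kl},\qquad |S_{kl}|\le\min\{|k|,|l|\}\,|u_k|\,|u_l|\,|u_{k-l}|. \tag{5}
$$

Put $\kappa=(\sum_j|j|^{-4})^{1/2}$, so that $1<\kappa<\infty$. By (2), $\int_0^\infty\|\nabla u\|^2<\infty$. We can therefore choose $T$ such that $\|\nabla u(T)\|<1/(4\kappa)$ and (2) holds with $s=T$.

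Fix $R\ge1$. For $t\ge T$, write $\tau=(t-T)/2$ and
$$
m_k=\min\{R,\ |k|e^{\tau|k|}\},\qquad a_k=m_k|u_k|,\qquad E=\sum_ka_k^2,\qquad D=\sum_k|k|^2a_k^2 .
$$
Because $m_k\le R$, the function $E$ is bounded and $D$ is integrable.

*The weighted energy inequality.* We have
$$
E=R^2\|u\|^2+\sum_k(m_k^2-R^2)|u_k|^2 .
$$
The last sum is a finite sum of Lipschitz functions, since $m_k=R$ for $|k|\ge R$. Apply (2) to the first term and (4) to the sum. This gives
$$
E(t)\le E(T)+\int_T^t\Big(\sum_k\big[(m_k^2)'-2|k|^2m_k^2\big]|u_k|^2+2\Phi\Big),\qquad \Phi=\sum_{k,l}(m_k^2-R^2)S_{kl}. \tag{6}
$$
As $(m_k^2)'\le|k|m_k^2\le|k|^2m_k^2$, the sum over $k$ in the integrand is at most $-D$.

*The nonlinear term.* The series $\Phi$ converges absolutely, because only finitely many $k$ occur and $\sum_l|S_{kl}|\le|k|\,\|u\|^3$. Pairing $(k,l)$ with $(l,k)$ and using (5), we get
$$
\Phi=\sum_{m_l<m_k}(m_k^2-m_l^2)S_{kl}\le\sum_{m_l<m_k}m_k^2\,|l|\,|u_k|\,|u_l|\,|u_{k-l}| .
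$$
If $m_l<m_k$, then $|l|<|k|$ and $m_l=|l|e^{\tau|l|}$. Thus $j=k-l$ satisfies $0<|j|\le2|k|$. We claim that
$$
m_k|l|\le\frac{2|k|}{|j|}\,m_jm_l .
$$
If $m_j=R$, this follows from $m_k\le m_j$ and $|l|\le m_l$. Otherwise $m_j=|j|e^{\tau|j|}$, and
$$
m_k|l|\le|k|e^{\tau|j|}\,|l|e^{\tau|l|}=\frac{|k|}{|j|}m_jm_l .
$$
This proves the claim. Applying Cauchy–Schwarz first in $k$ and then in $j$, we obtain
$$
\Phi\le2\sum_j\frac{a_j}{|j|}\sum_{k\ne j}|k|a_ka_{k-j}\le2\sqrt{DE}\,\sum_j\frac{|j|a_j}{|j|^2}\le2\kappa D\sqrt E .
$$

*Conclusion.* Inequality (6) now gives
$$
E(t)\le F(t):=E(T)+\int_T^t\big(4\kappa\sqrt E-1\big)D .
$$
The function $F$ is continuous, and $F(T)\le\|\nabla u(T)\|^2<(4\kappa)^{-2}$. Suppose that $F$ reaches $(4\kappa)^{-2}$ for the first time at $t_1$. Then the integrand is nonpositive on $[T,t_1]$, so $F(t_1)\le F(T)$, a contradiction.

Hence $E<(4\kappa)^{-2}<1$ on $[T,\infty)$, and in particular $m_k|u_k|\le1$. Since $T$ does not depend on $R$, we may let $R\to\infty$ and obtain $|k|e^{\tau|k|}|u_k|\le1$. ∎

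Let $P_K$ be the projection onto the modes $|k|<K$. Given $\mu>0$ and $\sigma\ge0$, put $t_0=T+2\sigma+2$. For $t\ge t_0$ and $|k|\ge2\mu$, Lemma 1 gives
$$
e^{\sigma|k|}|u_k(t)|\le e^{-|k|}e^{-\mu(t-t_0)} .
$$
Since $\sum_k|k|^{4\alpha}e^{-2|k|}<\infty$, it follows that
$$
|u-P_{2\mu}u|_{\alpha,\sigma}=O(e^{-\mu t})\qquad\text{for all }\mu>0\text{ and }\alpha,\sigma\ge0. \tag{7}
$$
As $P_1=0$, the case $\mu=\frac12$ says that $u=O(e^{-t/2})$ in every Gevrey norm.

## 3. Proof of the theorem

An *exponential polynomial* is a finite sum $g(t)=\sum_{n\ge1}p_n(t)e^{-nt}$, where the $n$ are integers and the $p_n$ are polynomials with coefficients in $\mathbb R$ or in $\mathcal V$. It takes values in a finite-dimensional space, so the choice of norm does not matter. Every exponential polynomial is $O(e^{-t/2})$. Moreover,
$$
g=O(e^{-\mu t})\quad\Longrightarrow\quad p_n=0\ \text{ for all }n<\mu. \tag{8}
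$$
Indeed, suppose the least $n$ with $p_n\ne0$ were smaller than $\mu$. Multiplying by $e^{nt}$ would give $p_n(t)\to0$, which is impossible for a nonzero polynomial.

**Lemma 2.** *Let $\lambda$ be a positive integer and let $\mu\ne\lambda$. Suppose that $y:[0,\infty)\to\mathbb R$ is locally Lipschitz and satisfies $y'+\lambda y=f+O(e^{-\mu t})$ almost everywhere, where $f$ is an exponential polynomial. Then $y=h+O(e^{-\mu t})$ for some exponential polynomial $h$.*

*Proof.* We have $(e^{\lambda t}y)'=e^{\lambda t}f+r$ with $r=O(e^{(\lambda-\mu)t})$. Each term $p(t)e^{(\lambda-n)t}$ of $e^{\lambda t}f$ has an antiderivative $\tilde p(t)e^{(\lambda-n)t}$ with $\tilde p$ a polynomial, whether or not $n=\lambda$. The function $r$ has an antiderivative that is $O(e^{(\lambda-\mu)t})$, namely $\int_0^tr$ if $\lambda>\mu$ and $-\int_t^\infty r$ if $\lambda<\mu$.

Integrate and multiply by $e^{-\lambda t}$. The constant of integration contributes $ce^{-\lambda t}$, which is an exponential polynomial. ∎

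*Proof of the theorem.* We show by induction that for each $\mu=\frac14,\frac34,\frac54,\dots$ there is a $\mathcal V$-valued exponential polynomial $g_\mu$ such that
$$
|u-g_\mu|_{\alpha,\sigma}=O(e^{-\mu t})\qquad\text{for all }\alpha,\sigma\ge0. \tag{9}
$$
For $\mu=\frac14$, take $g_\mu=0$ and use (7).

Now let $\mu\ge\frac34$, and suppose that $g=g_{\mu-1/2}$ has been found. The finite-dimensional space $P_{2\mu}H\subset\mathcal V$ has an orthonormal basis of eigenfunctions of $A$, whose eigenvalues are positive integers. Let $\phi$ belong to this basis, with $A\phi=\lambda\phi$. By (1), the function $y=\langle u,\phi\rangle$ satisfies
$$
y'+\lambda y=b_\phi(g,g)+b_\phi(u-g,u)+b_\phi(g,u-g)=b_\phi(g,g)+O(e^{-\mu t}).
$$
Here we used that $\|u-g\|=O(e^{-(\mu-1/2)t})$ and that $\|u\|$ and $\|g\|$ are $O(e^{-t/2})$.

By bilinearity, $b_\phi(g,g)$ is an exponential polynomial. Also $\mu\ne\lambda$, since $\mu$ is not an integer. Lemma 2 therefore gives $\langle u,\phi\rangle=h_\phi+O(e^{-\mu t})$ for an exponential polynomial $h_\phi$.

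Put $g_\mu=\sum_\phi h_\phi\,\phi$. The sum is finite, so $P_{2\mu}u-g_\mu=O(e^{-\mu t})$ in every norm. Adding (7) proves (9).

If $\mu<\mu'$, then $g_\mu-g_{\mu'}=O(e^{-\mu t})$ by (9). By (8), the polynomial multiplying $e^{-nt}$ in $g_\mu$ is thus the same for all $\mu>n$. Call it $q_n$.

Given $N$, take $\mu>N+1$. Then $g_\mu-\sum_{n\le N}q_ne^{-nt}$ is an exponential polynomial containing only terms with $n\ge N+1$. It is therefore $O(e^{-(N+\varepsilon)t})$ in every norm, for every $\varepsilon<1$. Together with (9), this proves (3). Uniqueness of the $q_n$ follows from (8). ∎

## 4. Two complements

The proof of the theorem is complete. We add two short consequences.

**The equations for the $q_n$ and the sharp decay rate.** In [7] these are needed to run the induction. Here they follow afterwards.

Let $B(v,w)$ be the Leray projection of $(v\cdot\nabla)w$, so that $\langle B(v,w),\phi\rangle=-b_\phi(v,w)$ for $v,w,\phi\in\mathcal V$. Put $U=\sum_{n\le N}q_ne^{-nt}$. Integrate (1) over $(t,\infty)$ and use (3) to replace $u$ by $U$. This gives
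$$
\langle U(t),\phi\rangle-\int_t^\infty\langle AU+B(U,U),\phi\rangle=O(e^{-(N+1/2)t}).
$$
The left side is an exponential polynomial. By (8) it has no terms with $n\le N$, and hence neither does its derivative. Since $\phi\in\mathcal V$ is arbitrary, the coefficient of $e^{-Nt}$ gives
$$
q_N'+(A-N)q_N+\sum_{n=1}^{N-1}B(q_n,q_{N-n})=0 .
$$
For $N=1$, the only polynomial solutions are the constants in $\ker(A-1)$. So $q_1$ is such a constant, and (3) yields $|u(t)|_{\alpha,\sigma}=O(e^{-t})$.

**Growing radii.** *Estimate (3) remains true when $\sigma$ is replaced by any function $\sigma(t)\ge0$ with $\sigma(t)/t\to0$.*

Let $v=u-U$. Choose $K\ge4(N+1)$ so large that $U$ takes values in $P_KH$. For the low modes,
$$
|P_Kv|_{\alpha,\sigma(t)}\le K^{2\alpha}e^{K\sigma(t)}\|v\| ,
$$
and the factor $e^{K\sigma(t)}=e^{o(t)}$ is absorbed by applying (3) with a slightly larger $\varepsilon$.

For $|k|\ge K$ we have $v_k=u_k$. For all large $t$ we also have $(t-T)/2\ge\sigma(t)+1+t/4$, and then Lemma 1 gives
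$$
e^{\sigma(t)|k|}|u_k|\le e^{-|k|}e^{-(N+1)t}.
$$
Summing as in (7) proves the assertion.
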